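\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}

\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Off}{Off}
\DeclareMathOperator{\sct}{sc}
\newcommand{\C}{\mathbb{C}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\stack}[2]{\left(\begin{smallmatrix}#1\\ #2\end{smallmatrix}\right)}

\title{Dimension-Free Backward Stability of the CS Decomposition\\
Computed via the Polar Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We sharpen the analysis of an algorithm of Gawlik, Nakatsukasa, and Sutton that
obtains the CS decomposition from two polar decompositions and one Hermitian
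eigendecomposition. In the 2-norm, their bound magnifies the errors of these
steps by a factor of order $\log n$. We prove that an absolute constant suffices
in every unitarily invariant norm, even for rank-deficient input. For full rank,
the coefficients of the three principal error terms are best possible in every
norm and dimension. We then remove the assumption that the polar decompositions
are computed stably. We prove that Zolo-pd is backward stable under the
hypothesis on QR factorization used for QDWH, which was an open problem, and we
give a variant that needs no pivoting and accepts singular matrices. The
resulting CS algorithm is backward stable for every matrix near a partial
isometry, and its residual is optimal to first order.
\end{abstract}

\section{Introduction}

Let
\[
A=\begin{pmatrix}A_1\\A_2\end{pmatrix},\qquad A_i\in\C^{m_i\times n},\quad m_1,m_2\ge n,
\]
be a partial isometry of rank $r$, so that $AA^*A=A$. A CS decomposition of $A$
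is a factorization
\[
A=\begin{pmatrix}U_1&0\\0&U_2\end{pmatrix}\begin{pmatrix}C\\S\end{pmatrix}V^*
\]
in which $U_1,U_2,V$ have $n$ orthonormal columns, $C$ and $S$ are diagonal and
nonnegative, and $C^2+S^2$ is a projector of rank $r$. The case $r=n$ is
classical~\cite{GVL}, and the general case is~\cite[Theorem 2.1]{GNS}.

In polar decompositions $A_i=W_iH_i$, the Hermitian factors are $H_1=VCV^*$ and
$H_2=VSV^*$. Gawlik, Nakatsukasa, and Sutton~\cite{GNS} compute these factors and
recover $V$ by diagonalizing $H_2-H_1$. Their main
theorem~\cite[Theorem 4.1]{GNS} bounds the residual in terms of a number $\eta$
that majorizes the errors of the individual steps and the distance $d(A)$ from
the input to the partial isometries. For full rank, the 2-norm bound is
approximately
\begin{equation}\label{old}
\Bigl(39+\frac{84}{\pi}\log n\Bigr)\eta+o(\eta).
\end{equation}
The logarithm comes from the Lipschitz constant $c_n$ of the map
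$X\mapsto(X^*X)^{1/2}$, which does grow at that rate~\cite{Mathias}.

In this paper, we show that this constant plays no role in the residual.
Theorem~\ref{thm:main} replaces~\eqref{old} by $17\eta+O(\eta^2)$, with an
absolute constant in the remainder, and gives dimension-free bounds for all
unitarily invariant norms and all ranks. For full rank it identifies the exact
factor that multiplies $d(A)$, the backward error of the polar decompositions,
and the backward error of the eigendecomposition. That factor is $2-2/n$ in the
2-norm and $1$ in the Frobenius norm.

Both theorems presuppose stable polar decompositions. For the method proposed
in~\cite{GNS}, this has not been established, for two reasons. First, the method
is the Zolo-pd algorithm of Nakatsukasa and Freund~\cite{NF}, whose stability is
stated as an open problem in~\cite{GNS} and again in~\cite{Shah,LLS}. Second,
the blocks $A_i$ may be singular, and the remedy in~\cite[Section 5.1]{GNS}
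relies on an agreement between two triangular factors that is only observed
experimentally. We settle the first point in Theorem~\ref{thm:zolo} and give a
provable remedy for the second in Lemma~\ref{lem:complete}. The outcome,
Theorem~\ref{thm:final}, is an algorithm whose residual is
$d(A)+O(d(A)^2)$ plus rounding errors, regardless of the rank of $A$ or the
conditioning of its blocks. No CS decomposition has residual below $d(A)$.

Other stable methods for the CS decomposition correct an SVD of one
block~\cite{Stewart,VanLoan} or bidiagonalize the blocks
simultaneously~\cite{Sutton}. For the approach through the polar decomposition,
we know of no improvement on~\cite{GNS}. The work closest to our analysis of
Zolo-pd is that of Nakatsukasa and Higham~\cite{NH}. They prove that the QDWH
iteration, which has one shift per step, is backward stable if its QR
factorizations are row-wise backward stable. Their criterion asks for a single
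backward error per step, whereas Zolo-pd commits a different one for each shift.
Shah~\cite{Shah} analyzes the Newton--Schulz iteration for the Hermitian sign
function, and he points to the row-wise hypothesis as an obstacle to using QDWH
in its place. Our variant of Zolo-pd does not need that hypothesis.

\paragraph{Organization}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:alg} recalls the
algorithm of~\cite{GNS}. We prove the dimension-free bound in
Section~\ref{sec:stab}. Section~\ref{sec:polar} treats Zolo-pd and singular
blocks, and assembles the complete algorithm. The examples in
Section~\ref{sec:ex} establish sharpness.

\section{Preliminaries}\label{sec:prelim}

Let $\|\cdot\|$ be a unitarily invariant norm. We apply it to any matrix with at
most $n$ columns by padding the singular values with zeros, and we scale it to
agree with $\|\cdot\|_2$ on matrices of rank one. Then $\|X\|_2\le\|X\|$ and
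$\|XYZ\|\le\|X\|_2\|Y\|\|Z\|_2$.

Write $\Diag(X)$ for the diagonal part of $X\in\C^{n\times n}$, let
$\Off(X)=X-\Diag(X)$, and set
\begin{equation}\label{gamma}
\gamma=\max\{\|\Off(X)\| : X=X^*,\ \|X\|=1\}.
\end{equation}
As in~\cite{BCD}, $\Diag(X)$ is the mean of the $n$ matrices
$\Omega^jX\Omega^{-j}$, $0\le j<n$, where $\Omega$ is diagonal and lists the
$n$th roots of unity. Hence $\|\Diag(X)\|\le\|X\|$ and $\gamma\le2-2/n$. In the
2-norm, $X=I-\frac2n\mathbf 1\mathbf 1^T$ gives equality. In the Frobenius norm,
$\gamma=1$ for $n\ge2$.

If $T$ and $T_0$ are Hermitian with $T,T_0\succeq aI$ and $a>0$, then
\begin{equation}\label{sqrt}
\|T-T_0\|\le\frac{\|T^2-T_0^2\|}{2a}.
\end{equation}
This inequality of van Hemmen and Ando~\cite{HA} follows from the formula
$T-T_0=\int_0^\infty e^{-tT}(T^2-T_0^2)e^{-tT_0}\,dt$.

\subsection{Approximate partial isometries}

For arbitrary $A$, let $d(A)$ be the distance in $\|\cdot\|$ to the set of partial
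isometries. Form $\widetilde A$ by replacing each singular value of $A$ with $1$
if it is at least $1/2$, and with $0$ otherwise. Mirsky's inequality for singular
values~\cite{Bhatia} shows that $\|A-\widetilde A\|=d(A)$. From now on,
\[
r=\operatorname{rank}\widetilde A,\qquad P=\widetilde A^*\widetilde A,\qquad N=I-P.
\]
Since $A$ and $\widetilde A$ have the same singular vectors,
\begin{equation}\label{AP}
\|A^*A-P\|\le(2+d(A))\,d(A),\qquad \|(A^*A-P)N\|\le d(A)^2.
\end{equation}

\section{Algorithm}\label{sec:alg}

We state the algorithm to be analyzed, and then indicate why its residual should
be independent of the dimension.

\begin{algorithm}[Gawlik, Nakatsukasa, and Sutton~\cite{GNS}]\label{alg:csd}
Let $\mu\ge0$, with $\mu>1$ if $r<n$.
\begin{enumerate}[nosep]
\item Compute polar decompositions $A_1=W_1H_1$ and $A_2=W_2H_2$.
\item Form $B=H_2-H_1+\mu(I-A^*A)$ and diagonalize it: $B=V\Lambda V^*$.
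\item Return $U_i=W_iV$, $C=\Diag(V^*H_1V)$, $S=\Diag(V^*H_2V)$, and $V$.
\end{enumerate}
\end{algorithm}

The choices in~\cite{GNS} are $\mu=0$ for $r=n$ and $\mu=2$ for $r<n$. For an
exact input of full rank, $H_i=f_i(B)$, where
\begin{equation}\label{f}
f_1(x)=\tfrac12\bigl(\sqrt{2-x^2}-x\bigr),\qquad
f_2(x)=\tfrac12\bigl(\sqrt{2-x^2}+x\bigr),\qquad f_1^2+f_2^2=1.
\end{equation}
The proof in~\cite{GNS} uses these functions after comparing each computed $H_i$
with its exact counterpart, and that comparison costs the factor $c_n$. We avoid
it by using the identity
\begin{equation}\label{par}
(H_1+H_2)^2+(H_2-H_1)^2=2(H_1^2+H_2^2),
\end{equation}
which does not require $H_1$ and $H_2$ to commute. For the computed factors the
right-hand side is close to $2I$, and $H_2-H_1$ has 2-norm at most about $1$. So
$H_1+H_2$ is determined by $H_2-H_1$ through the square root of a matrix whose
eigenvalues are at least about $1$. By~\eqref{sqrt}, this square root is well
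conditioned in every dimension.

\section{Backward stability}\label{sec:stab}

We keep the error model of~\cite[Theorem 4.1]{GNS}, so the two results can be
compared term by term.

\begin{theorem}\label{thm:main}
Suppose that the quantities computed by Algorithm~\ref{alg:csd} satisfy
\begin{align}
\wh W_i\wh H_i&=A_i+\Delta A_i,\qquad i=1,2,\label{m1}\\
\wh B&=\wh H_2-\wh H_1+\mu(I-A^*A)+\Delta B_1,
&\wh V\wh\Lambda\wh V^*&=\wh B+\Delta B_2,\label{m2}\\
\wh C&=\Diag(\wh V^*\wh H_1\wh V)+\Delta C,
&\wh S&=\Diag(\wh V^*\wh H_2\wh V)+\Delta S,\label{m3}
\end{align}
with $\wh H_i$ Hermitian and $\wh\Lambda,\wh C,\wh S$ real and diagonal. Let
$\delta$ bound $\|\wh W_i^*\wh W_i-I\|$, $\|\wh V^*\wh V-I\|$, and the distance
from $\wh H_i$ to the positive semidefinite matrices. Let $\eta$ be the largest of
$\delta$, $d(A)$, $\|\Delta A_i\|$, $\|\Delta B_i\|$, $\|\Delta C\|$, and
$\|\Delta S\|$. Put $\Delta A=\stack{\Delta A_1}{\Delta A_2}$,
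$\Delta B=\Delta B_1+\Delta B_2$, and
\[
e=d(A)+\|\Delta A\|+\delta,\qquad b=\|\Delta B\|+\nu\delta,
\]
where $\nu=1$ if $r=n$ and $\nu=\mu$ if $r<n$. Define
\[
\beta=\begin{cases}
e+b+2\mu\,d(A),& r=n,\\[2pt]
3e+b+2\mu\,d(A)+\dfrac{2(\sqrt2\,e+b)}{\mu-1},& r<n.
\end{cases}
\]
There is a constant $c$, depending only on $\mu$, such that $\eta\le1/c$ implies
\begin{align}
\|\wh W_1\wh V\wh C\wh V^*-A_1\|&\le\gamma\beta+\|\Delta A_1\|+\|\Delta C\|+2\delta+c\eta^2,\label{res1}\\
\|\wh W_2\wh V\wh S\wh V^*-A_2\|&\le\gamma\beta+\|\Delta A_2\|+\|\Delta S\|+2\delta+c\eta^2.\label{res2}
\end{align}
Moreover, $\wh C$ and $\wh S$ lie within $c\eta$, in the 2-norm, of nonnegative
diagonal matrices whose squares sum to a projector of rank $r$.
\end{theorem}

Some consequences are worth recording before the proof. For $r=n$ and $\mu=0$,
the leading term is
\begin{equation}\label{lead}
\gamma\beta=\gamma\bigl(d(A)+\|\Delta A\|+\|\Delta B\|+2\delta\bigr).
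\end{equation}
Proposition~\ref{prop:sharp} shows that the coefficients of $d(A)$,
$\|\Delta A\|$, and $\|\Delta B\|$ here are optimal. Since $\gamma\le2$, the
coefficients of $\|\Delta A_1\|$, $\|\Delta A_2\|$, $d(A)$, and $\delta$
in~\eqref{res1} are at most $3$, $2$, $2$, and $6$. In~\cite{GNS} they are
$4c_n+1$, $2c_n$, $6c_n$, and $9c_n+12$, and none of the other coefficients has
increased. Bounding each error by $\eta$, and $\|\Delta A\|$ by $\sqrt2\,\eta$,
gives the following multiples of $\eta$.
\begin{center}
\begin{tabular}{l|cc}
 & 2-norm & Frobenius norm\\\hline
\cite{GNS}, $r=n$, $\mu=0$ & $\approx39+\frac{84}{\pi}\log n$ & $18+21\sqrt2\approx47.7$\\
Theorem~\ref{thm:main}, $r=n$, $\mu=0$ & $14+2\sqrt2<17$ & $9+\sqrt2<11$\\
Theorem~\ref{thm:main}, $r<n$, $\mu=2$ & $76$ & $40$
\end{tabular}
\end{center}
We do not claim optimality for the coefficient of $\delta$ or for the constants
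when $r<n$.

\paragraph{Proof of Theorem~\ref{thm:main}}
Implied constants in this proof depend only on $\mu$, and $x\lesssim y$ means
$x\le y+O(\eta^2)$. The first lemma makes the argument of Section~\ref{sec:alg}
quantitative.

\begin{lemma}\label{lem:core}
Let $H_1,H_2,K$ be Hermitian, and put $G=H_1^2+H_2^2-I$ and $E=H_2-H_1-K$.
Suppose that $H_i\succeq-\theta I$ and $\|G\|_2,\|E\|_2\le\theta$, where
$\theta\le1/20$. Then
\[
\|H_i-f_i(K)\|\le(1+6\theta)\bigl(\tfrac12\|G\|+\|E\|\bigr),\qquad i=1,2.
\]
\end{lemma}
\begin{proof}
Let $T=H_1+H_2$ and $L=H_2-H_1$. Since $H_i^2\preceq(1+\theta)I$, the spectrum
of $H_i$ lies in $[-\theta,1+\theta/2]$. Thus $\|L\|_2\le1+\frac32\theta$ and
$\|K\|_2\le1+\frac52\theta$. By~\eqref{par}, $T^2=2I+2G-L^2$. Both $T^2$ and
$2I-K^2$ are therefore bounded below by
\[
(1-5\theta-\tfrac{25}4\theta^2)I\succeq(1-3\theta)^2I.
\]
As $T\succeq-2\theta I$, it follows that $T\succeq(1-3\theta)I$. The same lower
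bound holds for $T_0=(2I-K^2)^{1/2}$. Now $T^2-T_0^2=2G-LE-EK$, so~\eqref{sqrt}
gives
\[
\|T-T_0\|\le\frac{\|G\|+(1+2\theta)\|E\|}{1-3\theta}\le(1+6\theta)(\|G\|+\|E\|).
\]
Finally, $H_1-f_1(K)=\frac12(T-T_0-E)$ and $H_2-f_2(K)=\frac12(T-T_0+E)$.
\end{proof}

Let $X_i$ and $V$ be the orthonormal polar factors of $\wh W_i$ and $\wh V$, and
write $\wh V=V(I+J)$ with $J$ Hermitian. The relation
$|\sigma-1|=|\sigma^2-1|/(1+\sigma)$ for singular values gives
\[
\|\wh W_i-X_i\|\lesssim\delta/2,\qquad\|J\|\lesssim\delta/2.
\]
By~\eqref{m1} and the definition of $\delta$, we have
$-\delta I\preceq\wh H_i\preceq(1+O(\eta))I$. Hence
$\stack{X_1\wh H_1}{X_2\wh H_2}$ lies within $e+O(\eta^2)$ of $\widetilde A$.
Taking its Gram matrix, and separately multiplying it by $N$, we obtain
\begin{equation}\label{gram}
\|\wh H_1^2+\wh H_2^2-P\|\lesssim2e,\qquad
\Bigl\|\stack{\wh H_1}{\wh H_2}N\Bigr\|\lesssim e.
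\end{equation}

Set $K=V\wh\Lambda V^*$. By~\eqref{m2}, $\|\wh\Lambda\|_2=O(1)$ and
\begin{equation}\label{K}
K=\wh H_2-\wh H_1+\mu N-\mu(A^*A-P)+F,
\end{equation}
where $F=\Delta B-V(J\wh\Lambda+\wh\Lambda J+J\wh\Lambda J)V^*$. In particular,
$K$ is within $O(\eta)$ of $P(\wh H_2-\wh H_1)P+\mu N$. By Weyl's inequality, the
$r$ smallest eigenvalues of $K$ are within $O(\eta)$ of $[-1,1]$, and the others
are within $O(\eta)$ of $\mu$. Therefore $\|\wh\Lambda\|_2\le\nu+O(\eta)$ and
$\|F\|\lesssim b$.

Let $D_i$ be the diagonal matrix obtained from $\wh\Lambda$ by applying $f_i$ to
its $r$ smallest entries and replacing the others by zero.

\begin{lemma}\label{lem:D}
For $i=1,2$, we have $\|V^*\wh H_iV-D_i\|\lesssim\beta$.
\end{lemma}
\begin{proof}
If $r=n$, then $N=0$, and Lemma~\ref{lem:core} applies to $\wh H_1,\wh H_2,K$
with $\theta=O(\eta)$. By \eqref{AP}, \eqref{gram}, and \eqref{K}, we have
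$\|G\|\lesssim2e$ and $\|E\|\lesssim b+2\mu\,d(A)$, which proves the claim.

Now let $r<n$. Denote by $P'$ the spectral projector of $K$ for its $r$ smallest
eigenvalues, and let $N'=I-P'$. We first compare $P'$ with $P$ by the argument of
Davis and Kahan~\cite{DK}. From~\eqref{K},
\[
(K-\mu I)N=(\wh H_2-\wh H_1)N-\mu(A^*A-P)N+FN,
\]
and the norm of this matrix is $\lesssim\sqrt2\,e+b$ by \eqref{AP} and
\eqref{gram}. On the range of $P'$, the inverse of $K-\mu I$ has 2-norm at most
$1/(\mu-1)+O(\eta)$. Thus
\[
\|P'N\|\lesssim\xi:=\frac{\sqrt2\,e+b}{\mu-1}.
\]
Since $N$ and $N'$ have equal rank, $PN'$ and $P'N$ have the same singular values.
Writing $\wh H_iN'=\wh H_iNN'+\wh H_iPN'$, we get
\begin{equation}\label{HN}
\|\wh H_iN'\|\lesssim e+\xi.
\end{equation}

Next consider the compressions $H_i'=P'\wh H_iP'$ and $K'=P'K$. They satisfy
\begin{align*}
H_1'^2+H_2'^2-P'&=P'(\wh H_1^2+\wh H_2^2-P)P'-P'NP'-\sum_{i}P'\wh H_iN'\wh H_iP',\\
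H_2'-H_1'-K'&=P'\bigl(\mu(A^*A-P)-F\bigr)P'-\mu P'NP'.
\end{align*}
The terms $P'NP'=(P'N)(P'N)^*$ and $P'\wh H_iN'\wh H_iP'$ are $O(\eta^2)$. So
Lemma~\ref{lem:core}, applied on the range of $P'$, yields
\[
\|H_i'-VD_iV^*\|\lesssim e+b+2\mu\,d(A).
\]
By~\eqref{HN}, the remainder $\wh H_i-H_i'=\wh H_iN'+N'\wh H_iP'$ has norm
$\lesssim2(e+\xi)$. The two bounds add up to $\beta$.
\end{proof}

As $D_1$ is diagonal, Lemma~\ref{lem:D} and~\eqref{gamma} give
$\|\Off(V^*\wh H_1V)\|\lesssim\gamma\beta$. Also
$\|\wh V^*\wh H_1\wh V-V^*\wh H_1V\|\lesssim2\|J\|\lesssim\delta$, so
by~\eqref{m3},
\begin{equation}\label{Chat}
\|\wh C-V^*\wh H_1V\|\lesssim\gamma\beta+\delta+\|\Delta C\|.
\end{equation}
In particular $\|\wh C\|_2\le1+O(\eta)$, and hence
$\|\wh V\wh C\wh V^*-V\wh CV^*\|\lesssim\delta$. It follows that
\[
\|\wh V\wh C\wh V^*-\wh H_1\|\lesssim\gamma\beta+2\delta+\|\Delta C\|.
\]
Multiplying by $\wh W_1$ and using~\eqref{m1} proves~\eqref{res1}. The same steps
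with $\wh H_2$ prove~\eqref{res2}.

For the last assertion, \eqref{Chat} and Lemma~\ref{lem:D} show that
$\wh C=D_1+O(\eta)$, and likewise $\wh S=D_2+O(\eta)$. Moving each of the $r$
smallest eigenvalues to the nearest point of $[-1,1]$ changes $D_i$ by $O(\eta)$
in the 2-norm. On that interval $f_i\ge0$ and $f_1^2+f_2^2=1$. \qed

\section{Algorithms for the polar decomposition}\label{sec:polar}

It remains to produce polar decompositions that satisfy the hypotheses of
Theorem~\ref{thm:main}. In this section $\|\cdot\|$ is the 2-norm, $u$ is the unit
roundoff, and $\eps\ge u$ measures the accuracy of the basic operations as
follows.
\begin{enumerate}[label=(F\arabic*)]
\item Scalar coefficients have relative error at most $\eps$. A sum $X+Y$ is
computed with error at most $\eps(\|X\|+\|Y\|)$, and a product $XY$ with error at
most $\eps\|X\|\|Y\|$.
\item If $T$ is triangular or Hermitian positive definite and
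$\eps\kappa_2(T)\le1/2$, then $T^{-1}Y$ is computed with error at most
$\eps\kappa_2(T)\|T^{-1}\|\|Y\|$.
\item The computed thin QR factors of $M$ satisfy $\|\wh Q-Q\|\le\eps$ and
$Q\wh R=M+\Delta$, where $Q^*Q=I$ and $\|\Delta\|\le\eps\|M\|$. The triangular
factor $\wh R$ has nonnegative diagonal.
\end{enumerate}
Conventional multiplication, substitution, Cholesky factorization, and unpivoted
Householder QR satisfy these conditions with $\eps$ equal to $u$ times a
polynomial in the dimensions~\cite{Higham}. The analysis of QDWH in~\cite{NH}
assumes row-wise backward stability, of which we need only the following
consequence.
\begin{enumerate}
\item[(F3$'$)] For $M=\stack{X}{sI}$, condition (F3) holds up to a permutation of
the columns of $\wh R$, and the lower block of $\Delta$ has norm at most $\eps s$.
\end{enumerate}
Householder QR with row sorting and column pivoting satisfies (F3$'$), but $\eps$
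then contains a growth factor for which the known bound is exponential in
$n$~\cite{CH}.

For $s>0$, define
\[
\phi_s(X)=sX(X^*X+s^2I)^{-1},\qquad \pi_s(X)=s^2(X^*X+s^2I)^{-1}.
\]
The orthogonal projector onto the range of $\stack{X}{sI}$ is
\begin{equation}\label{proj}
\begin{pmatrix}I-\pi_s(X^*)&\phi_s(X)\\ \phi_s(X)^*&\pi_s(X)\end{pmatrix}.
\end{equation}
So if $\stack{Q_1}{Q_2}$ is the orthonormal QR factor of $\stack{X}{sI}$, then
$Q_1Q_2^*=\phi_s(X)$. We write $\wh Y_s$ for the computed value of this product.

\paragraph{Zolotarev's functions}
Fix $p\ge1$ and $0<\ell<1$, and let $k=2p+1$. Write $x'=\sqrt{1-x^2}$ and let
$\mathsf K$ be the complete elliptic integral of the first kind. The scaled
Zolotarev function is
\[
Z(x;\ell)=\alpha x\prod_{j=1}^p\frac{x^2+z_{2j}^2}{x^2+z_{2j-1}^2},\qquad
z_j=\ell\,\sct\Bigl(\frac{j\,\mathsf K(\ell')}{k};\ell'\Bigr),
\]
with $\alpha$ chosen so that $Z(1;\ell)=1$. We use two classical
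facts~\cite{Akhiezer,NF}. First, $Z$ maps $[0,1]$ into $[0,1]$ and $[\ell,1]$
onto $[Z(\ell;\ell),1]$. Second,
\begin{equation}\label{modulus}
\mathfrak m(Z(\ell;\ell))=\mathfrak m(\ell)/k,\qquad\text{where }
\mathfrak m(x)=\frac\pi2\,\frac{\mathsf K(x')}{\mathsf K(x)}.
\end{equation}
The $z_j$ increase with $j$, so the partial fraction expansion has positive
weights:
\begin{equation}\label{pf}
Z(x;\ell)=w_0x+\sum_{j=1}^pw_j\phi_{s_j}(x),\qquad s_j=z_{2j-1},\quad w_j>0.
\end{equation}
Its coefficients obey
\begin{equation}\label{coef}
\ell/(2p)\le s_j\le p,\qquad w_0\le1,\qquad w_j\le2p.
\end{equation}
Indeed, $\sct(v)\ge v$ on $[0,\mathsf K(\ell'))$ and $\mathsf K(\ell')\ge\pi/2$
give $z_j\ge\ell j\pi/(2k)$, and the identity $z_jz_{k-j}=\ell$ then gives
$s_p\le k/\pi\le p$. The bounds on the weights follow from $Z\le1$ at $x=1$ and
at $x=\min\{s_j,1\}$. A relative change of $\eps$ in $s$ changes $\phi_s$ and
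$\pi_s$ by $O(\eps)$ uniformly, so we may absorb the rounding of the coefficients
into the other errors.

Let $Z_1=Z(\cdot;\ell)$, $\ell_1=Z_1(\ell)$, $Z_2=Z(\cdot;\ell_1)$, and
$\ell_2=Z_2(\ell_1)$. Given $X$ with $\|X\|\le1$, Zolo-pd~\cite{NF} computes
\[
X_1=Z_1(X),\qquad X_2=Z_2(X_1),\qquad \tfrac12(X_2^*X+X^*X_2),
\]
where $Z_1$ and $Z_2$ are evaluated from~\eqref{pf}. We denote the computed
results by $\wh X_1$, $\wh X_2$, and $\wh H$. The second iteration uses Cholesky
factorizations of $X_1^*X_1+s^2I$. For the terms $\phi_s(X)$ of the first
iteration we consider two approximations $\wh\Phi_s$.
\begin{enumerate}[label=(\alph*)]
\item \emph{The formula of~\cite{NF}, under} (F3$'$). Take $\wh\Phi_s=\wh Y_s$.
\item \emph{A formula without pivoting.} Let $\wh P_t$ be the computed value of
$I-Q_1Q_1^*$, where now $\stack{Q_1}{Q_2}$ is the orthonormal QR factor of
$\stack{X^*}{tI}$. By~\eqref{proj}, it approximates $\pi_t(X)$. Choose $\rho>1$
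and shifts $0<\tau_1<\dots<\tau_q\le p$ that include every $s_j$ and satisfy
$\tau_{j+1}\le\rho\tau_j$ and $\tau_q\ge1/\rho$. Set
$\wh\Phi_{\tau_q}=\wh Y_{\tau_q}$. For consecutive shifts $s<t$, working
downward, compute
\begin{equation}\label{ladder}
\wh\Phi_s=\Bigl(1-\frac{s^2}{t^2}\Bigr)\wh Y_s\wh P_t+\frac st\,\wh\Phi_t.
\end{equation}
\end{enumerate}
The two agree in exact arithmetic, because
\begin{equation}\label{telescope}
\phi_s=\Bigl(1-\frac{s^2}{t^2}\Bigr)\phi_s\pi_t+\frac st\,\phi_t.
\end{equation}
All the QR factorizations in (b) can be done in parallel. For the rest of this
section, implied constants are bounded by a polynomial in $p$, and in $q$ and
$\rho$ when (b) is used. They do not depend on the dimensions or on $X$. We
assume that $\eps$ is smaller than the reciprocal of such a polynomial.

\begin{theorem}\label{thm:zolo}
Let $X\in\C^{m\times n}$, $m\ge n$, have $\|X\|\le1$ and polar decomposition
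$X=WH$. Assume {\rm(F1)--(F3)} and $\ell_1\ge1/3$. Use either {\rm(a)} under
{\rm(F3$'$)}, or {\rm(b)}. Put $\zeta=1-\ell_2$ if $\sigma_n(X)\ge\ell$, and
$\zeta=\max\{1-\ell_2,\ell\}$ otherwise. Then $\|\wh X_2\|=O(1)$, and
\begin{equation}\label{zolores}
\|\wh X_2^*X-H\|,\quad\|\wh X_2H-X\|,\quad\|\wh H-H\|,\quad\|\wh X_2\wh H-X\|
\end{equation}
are all $O(\eps+\zeta)$. There is a constant $c$, depending only on $p$, $q$, and
$\rho$, such that $\sigma_n(X)\ge\max\{\ell,c\eps\}$ also implies
$\|\wh X_2^*\wh X_2-I\|=O(\eps+\zeta)$.
\end{theorem}

Zolo-pd chooses $p$ so that $1-\ell_2$ is at roundoff level. With (a), the theorem
therefore says that Zolo-pd is backward stable for numerically nonsingular $X$,
under the hypothesis on QR factorization that is used for QDWH. We make no claim
about (a) without (F3$'$). The condition $\ell_1\ge1/3$ holds for the double
precision parameters of~\cite{NF}. In the extreme case $p=8$, $\ell=10^{-16}$,
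formula~\eqref{modulus} gives $\ell_1\approx0.4$, and the $s_j$ alone are
admissible in (b) with $\rho\approx90$.

\paragraph{Proof of Theorem~\ref{thm:zolo}}
Instead of seeking one backward error for the sum~\eqref{pf}, we measure forward
errors in the seminorm
\[
|E|_X=\max\{\|X^*E\|,\|EX^*\|\}\le\|E\|.
\]
In this seminorm the errors of the separate terms can simply be added.

\begin{lemma}\label{lem:res}
Let $Y\in\C^{m\times n}$, $s>0$, and $F=Z_1(X)$. Then
\[
|\phi_s(Y)-\phi_s(X)|_X\le\|Y-X\|,\qquad
|\phi_s(Y)-\phi_s(F)|_X\le\frac{|Y-F|_X}{s}.
\]
\end{lemma}
\begin{proof}
Script letters denote Hermitian dilations, as in
$\mathcal E=\left(\begin{smallmatrix}0&E\\E^*&0\end{smallmatrix}\right)$. Then
$|E|_X=\|\mathcal X\mathcal E\|$, and the dilation of $\phi_s(Y)$ is
$\phi_s(\mathcal Y)=\frac s2\sum_\pm(\mathcal Y\pm\mathrm isI)^{-1}$. For any $G$,
the resolvent identity gives
\[
\mathcal X\bigl(\phi_s(\mathcal Y)-\phi_s(\mathcal G)\bigr)
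=-\frac s2\sum_\pm\mathcal X(\mathcal G\pm\mathrm isI)^{-1}
(\mathcal Y-\mathcal G)(\mathcal Y\pm\mathrm isI)^{-1}.
\]
Each resolvent has norm at most $1/s$. For $G=X$, use
$\|\mathcal X(\mathcal X\pm\mathrm isI)^{-1}\|\le1$. For $G=F$, use the fact that
$\mathcal X$ commutes with $\mathcal F=Z_1(\mathcal X)$.
\end{proof}

\begin{lemma}\label{lem:terms}
In both {\rm(a)} and {\rm(b)}, $\|\wh\Phi_{s_j}\|=O(1)$ and
$|\wh\Phi_{s_j}-\phi_{s_j}(X)|_X=O(\eps)$.
\end{lemma}
\begin{proof}
Let $M=\stack{X}{sI}$ with $s\le p$. Its computed QR factorization satisfies
$Q\wh R=M+\Delta$ with $\|\Delta\|=O(\eps)$, and $\wh Y_s=Q_1Q_2^*+O(\eps)$.

For (a), we follow~\cite{NH} and write
$M+\Delta=\stack{X+\Delta_1}{s(I+\Gamma)}$ with $\|\Gamma\|\le\eps$. This matrix
has the same range as $\stack{\check X}{sI}$, where
$\check X=(X+\Delta_1)(I+\Gamma)^{-1}=X+O(\eps)$. By~\eqref{proj},
$Q_1Q_2^*=\phi_s(\check X)$, and the first bound of Lemma~\ref{lem:res} applies.

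For (b), let $\Pi=QQ^*$, let $\Pi_0$ be the projector~\eqref{proj}, and put
$D=\Pi-\Pi_0$. Then $DM=(I-\Pi)\Delta$. The projectors have equal rank, so
\begin{equation}\label{projerr}
\|D\|=\|(I-\Pi)\Pi_0\|=\|DMM^\dagger\|\le\|\Delta\|\|M^\dagger\|\le\|\Delta\|/s.
\end{equation}
Hence $D\stack{X}{0}=DM-D\stack{0}{sI}$ has norm at most $2\|\Delta\|$. We read
off the lower left block of $D$. We then repeat the argument for $X^*$ and a
shift $t\le p$, and read off the upper left block. For $E=\wh Y_s-\phi_s(X)$ and
$E'=\wh P_t-\pi_t(X)$, this shows that
\begin{equation}\label{onesided}
\|X^*E\|,\quad s\|E\|,\quad\|E'X^*\|,\quad t\|E'\|\quad\text{are }O(\eps).
\end{equation}
Also $\|\wh Y_s\|,\|\wh P_t\|\le1+O(\eps)$, and so $\|E\|=O(1)$.

Thus $\wh Y_s$ is accurate when weighted on the left, and $\wh P_t$ when weighted
on the right. Their product is accurate on both sides. To see this, let
$s\le t\le\rho s$ and write
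\[
\wh Y_s\wh P_t-\phi_s(X)\pi_t(X)=E\wh P_t+\phi_s(X)E'.
\]
We have $\|X^*\phi_s(X)\|\le s$ and $\|\wh P_tX^*\|\le t/2+O(\eps)$. Therefore
\begin{align*}
\|X^*(E\wh P_t+\phi_s(X)E')\|&\le\|X^*E\|\|\wh P_t\|+s\|E'\|=O(\eps),\\
\|(E\wh P_t+\phi_s(X)E')X^*\|&\le(t/2+O(\eps))\|E\|+\|E'X^*\|=O(\eps).
\end{align*}
At the largest shift, \eqref{onesided} and $\tau_q\ge1/\rho$ give
$\|\wh\Phi_{\tau_q}-\phi_{\tau_q}(X)\|=O(\eps)$. Both coefficients
in~\eqref{ladder} lie in $[0,1]$. By~\eqref{telescope}, each of the fewer than $q$
steps adds $O(\eps)$ to the error in $|\cdot|_X$, and $O(1)$ to the norm.
\end{proof}

Lemma~\ref{lem:terms} and~\eqref{coef} give
\begin{equation}\label{step1}
\|\wh X_1\|=O(1),\qquad|\wh X_1-Z_1(X)|_X=O(\eps).
\end{equation}
The shifts of $Z_2$ lie in $[1/(6p),p]$, so the matrices
$\wh X_1^*\wh X_1+s^2I$ and their inverses have norm $O(1)$. By (F1) and (F2),
$\wh X_2=Z_2(\wh X_1)+O(\eps)$, and $\|\wh X_2\|=O(1)$. Applying the second bound
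of Lemma~\ref{lem:res} to each term of $Z_2$, we find
$|\wh X_2-Z_2(Z_1(X))|_X=O(\eps)$. The SVD of $X$ shows that
\[
|Z_2(Z_1(X))-W|_X=\max_j\sigma_j(X)\bigl|1-Z_2(Z_1(\sigma_j(X)))\bigr|\le\zeta.
\]
Consequently
\begin{equation}\label{step2}
|\wh X_2-W|_X=O(\eps+\zeta).
\end{equation}
The first two quantities in~\eqref{zolores} equal $\|X^*(\wh X_2-W)\|$ and
$\|(\wh X_2-W)X^*\|$, so~\eqref{step2} bounds them. The third is bounded by the
first up to $O(\eps)$, and the fourth follows from the second and third.

We turn to orthogonality, assuming $\sigma_n(X)\ge\ell$. Note that
$\|E\|\le|E|_X/\sigma_n(X)$ for every $E$. If $\sigma_n(X)\ge1/2$, the claim
follows from~\eqref{step2}. Otherwise $\ell<1/2$. By~\eqref{modulus}, $1-\ell_1$ is
then bounded below by a positive number that depends only on $p$.
By~\eqref{step1}, the singular values of $\wh X_1$ lie in
$[\ell_1-\tau,1+\tau]$ with $\tau=O(\eps)/\sigma_n(X)$. Put $h=(1-\ell_1)/(3k)$.
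For a suitable $c=O(1/(1-\ell_1))$, the hypothesis $\sigma_n(X)\ge c\eps$ gives
$\tau\le h/k^2$. It now suffices to show that
\begin{equation}\label{growth}
|1-Z_2(x)|\le16(1-\ell_2)\qquad\text{for }x\in[\ell_1-\tau,1+\tau].
\end{equation}

This is clear on $[\ell_1,1]$. For any other $x$, let $\mathcal I$ be the
subinterval of $[\ell_1,1]$ of length $h$ nearest to $x$. Write $1-Z_2=g/v$, where
$v$ is the denominator $\prod_j(x^2+s_j^2)$ of $Z_2$ and $\deg g\le k$. The
extremal property of the Chebyshev polynomial $T_k$ gives
\[
|g(x)|\le T_k(1+2/k^2)\max_{\mathcal I}|g|\le(\cosh2)(1-\ell_2)\max_{\mathcal I}v.
\]
If $x>1$, then $\max_{\mathcal I}v\le v(x)$. If $x<\ell_1$, then $h\le\ell_1/k$
gives
\[
\frac{\max_{\mathcal I}v}{v(x)}\le\Bigl(\frac{\ell_1+h}{\ell_1-\tau}\Bigr)^k
\le\Bigl(\frac{1+k^{-1}}{1-k^{-3}}\Bigr)^k<4.
\]
Since $\cosh2<4$, this proves~\eqref{growth}. \qed

\subsection{Dealing with singular blocks}

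The bounds on~\eqref{zolores} hold even for singular $X$, but $\wh X_2$ need not
then be close to unitary. The following procedure repairs this without any rank
decision.

\begin{algorithm}[Unitary completion of $Y\in\C^{n\times n}$]\label{alg:complete}
\leavevmode
\begin{enumerate}[nosep]
\item From the QR factorization of $\stack IY$, form the projector $\Pi$ onto its
range. Partition $G=2\Pi-I$ into $n\times n$ blocks $G_{ij}$.
\item Compute a QR factorization $G_{12}=Q_0R$ with nonnegative diagonal in $R$.
\item Return $G_{21}-G_{22}(I+R)^{-1}Q_0^*G_{11}$.
\end{enumerate}
\end{algorithm}

Line 3 is the familiar feedback formula for a partitioned unitary matrix. The
choice of $Q_0$ in line 2 is borrowed from generalized Householder
transformations, where it is due to Kaufman~\cite{Kaufman}. In that setting
$\kappa_2(I+R)=O(n)$ is known; see He and Shao~\cite[Section 3.2]{HS}, who derive
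it from a bound of Bischof and Sun. We include a direct proof.

\begin{lemma}\label{lem:complete}
Let $X,H,Y\in\C^{n\times n}$ satisfy $\|Y\|=O(1)$, $\|YH-X\|\le\theta$, and
$\|Y^*X-H\|\le\theta$. Assume {\rm(F1)--(F3)}, with $n^2\eps$ sufficiently small.
Then the computed output of Algorithm~\ref{alg:complete} is within $O(n^2\eps)$
of a unitary matrix $W_0$ such that
\[
\|W_0H-X\|\le(4n+2)\theta.
\]
\end{lemma}
\begin{proof}
Let $G$ be the exact reflection of line 1. The matrix $\stack HX$ is within
$\theta$ of $\stack IYH$, which $G$ fixes. The matrix $\stack H{-X}$ is within
$\theta$ of $\stack{Y^*}{-I}X$, which $G$ negates. Averaging gives
$\|G\stack H0-\stack0X\|\le2\theta$, and so
\begin{equation}\label{GH}
\|G_{11}H\|\le2\theta,\qquad\|G_{21}H-X\|\le2\theta.
\end{equation}

Next let $R$ be any upper triangular matrix with $\|R\|\le1$ and nonnegative
diagonal, and put $T=(I+R)^{-1}$. Then $T$ is upper triangular with diagonal in
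$[1/2,1]$, and
\[
T+T^*-I=T(I-RR^*)T^*\succeq0.
\]
This semidefinite matrix has diagonal entries at most $1$, so all its entries have
modulus at most $1$. The same is then true of $T$, whence $\|T\|\le n$.

Since $\sigma_n\bigl(\stack IY\bigr)\ge1$, the argument for~\eqref{projerr} shows
that $G$ is computed with error $O(\eps)$. By (F3), the computed factors in line 2
are within $O(\eps)$ of a unitary $Q_0$ and of a matrix $R$ as above, with
$Q_0R=G_{12}+O(\eps)$. Hence $\|(Q_0+G_{12})^{-1}\|\le2n$. By (F1) and (F2), the
computed output is within $O(n^2\eps)$ of
\[
W_0=G_{21}-G_{22}(Q_0+G_{12})^{-1}G_{11}.
\]
For $x\in\C^n$ and $y=-(Q_0+G_{12})^{-1}G_{11}x$, we have
$G\stack xy=\stack{-Q_0y}{W_0x}$. As $G$ and $Q_0$ are unitary,
$\|W_0x\|=\|x\|$. Thus $W_0$ is unitary, and~\eqref{GH} gives
$\|W_0H-X\|\le2\theta+2n\cdot2\theta$.
\end{proof}

\subsection{The complete algorithm}

We now combine these ingredients. We also add a preliminary step of
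Newton--Schulz type, which lowers the coefficient of $d(A)$ to one.

\begin{algorithm}[CS decomposition of a matrix near a partial isometry]\label{alg:final}
\leavevmode
\begin{enumerate}[nosep]
\item Form $A'=\frac12AA^*A(5I-3A^*A)$, with blocks $A_1'$ and $A_2'$.
\item For $i=1,2$, compute a QR factorization $A_i'=Q_iR_i$ and apply Zolo-pd to
$R_i/2$. Use formula (b) with $\ell=u$, $\rho=2$, and the least $p$ for which
$2p+1\ge\log(4/u)$. Apply Algorithm~\ref{alg:complete} to $\wh X_2$ to get
$\wh W$. Set $W_i=Q_i\wh W$ and $H_i=2\wh H$.
\item Run lines 2--3 of Algorithm~\ref{alg:csd} on $A'$ with $\mu=2$.
\end{enumerate}
\end{algorithm}

By~\eqref{coef}, the shifts can be chosen with $q=O(\log(1/u))$. In line 3 we use
any Hermitian eigensolver that guarantees $\|\wh V^*\wh V-I\|\le\eps$ and
$\|\Delta B_2\|\le\eps\|\wh B\|$, such as the tridiagonal QR
algorithm~\cite{GVL}. We have not analyzed the eigensolver Zolo-eig that is
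suggested in~\cite{GNS}.

\begin{theorem}\label{thm:final}
Assume {\rm(F1)--(F3)} and such an eigensolver. There are an absolute constant $c$
and a fixed polynomial $\varpi$ with the following property. Put
$\eps'=n^2\eps\,\varpi(\log(1/u))$, and suppose that $d(A)\le1/c$ and
$\eps'\le1/c$. Then the output of Algorithm~\ref{alg:final} satisfies
\[
\left\|\begin{pmatrix}\wh U_1\wh C\wh V^*\\ \wh U_2\wh S\wh V^*\end{pmatrix}-A\right\|
\le d(A)+c\,d(A)^2+\eps',
\]
and $\|\wh U_i^*\wh U_i-I\|,\|\wh V^*\wh V-I\|\le\eps'$. The matrices $\wh C$ and
$\wh S$ lie within $c\,d(A)^2+\eps'$ of nonnegative diagonal matrices whose
squares sum to a projector of rank $r$.
\end{theorem}
\begin{proof}
Line 1 applies $x^3(5-3x^2)/2$ to the singular values of $A$. This polynomial
fixes $0$ and $1$ and has zero derivative at both. So the computed $A'$ is within
$c_0(d(A)^2+\eps)$ of $\widetilde A$, with $c_0$ absolute. In particular
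$\|R_i/2\|\le1$.

The function $\mathfrak m$ in~\eqref{modulus} is decreasing, and it satisfies
$\mathfrak m(x)\mathfrak m(x')=\pi^2/4$ and
$\mathfrak m(x)<\log(4/x)$~\cite{AVV}. Let $L=\log(4/u)\le k$. Then
$\mathfrak m(\ell_1)<1<\mathfrak m(1/\sqrt2)$, so $\ell_1>1/3$. Also
$\mathfrak m(\ell_2)<1/L$, so $\log(4/\ell_2')>\pi^2L/4>L$. This gives
$1-\ell_2\le\ell_2'<u$. Theorem~\ref{thm:zolo} therefore applies with
$\zeta\le u$, and Lemma~\ref{lem:complete} applies with $\theta=O(\eps)$.

It follows that \eqref{m1}--\eqref{m3} hold for $A'$, with $\delta$ and all the
error matrices of size $O(n^2\eps)$. In particular $\wh U_i$ and $\wh V$ have the
stated orthogonality. Theorem~\ref{thm:main} bounds the residual with respect to
$A'$ by an absolute multiple of $d(A')$ plus $O(n^2\eps)$, and it gives the
statement on $\wh C$ and $\wh S$. Finally,
$\|A'-A\|\le d(A)+c_0(d(A)^2+\eps)$.
\end{proof}

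Every matrix with an exact CS decomposition is a partial isometry, so the leading
term $d(A)$ cannot be improved by any algorithm that returns such a decomposition
to working precision.

\section{Examples}\label{sec:ex}

The examples below are analytic; we report no numerical experiments. The first
shows that Theorem~\ref{thm:main} is sharp for full rank.

\begin{proposition}\label{prop:sharp}
Fix $n\ge2$, a unitarily invariant norm, and $\mu=0$. Let $a_1,a_2,a_3\ge0$ have
small sum $t$. There are data satisfying \eqref{m1}--\eqref{m3} with $r=n$,
$\delta=0$, $\Delta A_1=0$, $\Delta C=\Delta S=0$, and
\[
d(A)=a_1+O(t^2),\qquad\|\Delta A\|=a_2,\qquad\|\Delta B\|=a_3,
\]
for which $\|\wh W_1\wh V\wh C\wh V^*-A_1\|=\gamma(a_1+a_2+a_3)$.
\end{proposition}
\begin{proof}
Let $G$ attain the maximum in~\eqref{gamma}, so that $\|G\|_2\le\|G\|=1$. Take
\begin{gather*}
A_1=\wh H_1=t(I+G),\qquad A_2=I+a_1G,\qquad\wh H_2=I+(a_1+a_2)G,\\
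\wh W_1=\wh W_2=\wh V=I,\qquad\wh\Lambda=(1-t)I.
\end{gather*}
Both $\wh H_i$ are positive semidefinite, $\Delta A_2=a_2G$, and $\Delta B=a_3G$.
The singular values of $A$ are $1+a_1\lambda_j(G)+O(t^2)$, which gives the value
of $d(A)$. The residual is $\Diag(A_1)-A_1=-t\Off(G)$.
\end{proof}

Thus none of the first three coefficients in~\eqref{lead} can be lowered. When
$a_2=a_3=0$, the example involves no rounding error at all. So in the 2-norm,
Algorithm~\ref{alg:csd} can leave a residual of nearly $2d(A)$, and line 1 of
Algorithm~\ref{alg:final} is needed to reach $d(A)$.

The second example shows that a factor $1/(\mu-1)$ must appear when $r<n$. Let
$n=2$, $A_1=0$, and $A_2=\operatorname{diag}(1,0)$, so that
$B=\operatorname{diag}(1,\mu)$. Suppose the only error is
$\Delta B_2=t\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. It
rotates the eigenvectors through an angle $t/(\mu-1)+O(t^2)$, and the residual of
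the second block has 2-norm $t/(\mu-1)+O(t^2)$. The bound $2t+o(t)$ supplied
by~\cite[Theorem 4.1]{GNS} therefore fails for $1<\mu<3/2$. This example does not
affect the value $\mu=2$ used in that paper.

\end{document}
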